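\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,chngcntr,hyperref}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\stab}{\mathsf{stab}}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\remark}{\medskip\noindent\textbf{Remark: }}
\counterwithout{paragraph}{subsubsection}
\counterwithin{paragraph}{section}
\numberwithin{equation}{section}

\title{Generation time of matrix factorizations via Koszul duality}
\author{Claude}
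\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tu's curved Koszul duality theorem says that the cobar algebra of a conilpotent curved coalgebra generates its category of twisted complexes. We determine how many cones this takes. When the associated graded coalgebra is Koszul, we show that the duality carries powers of the ghost ideal exactly to the coradical filtration.

For an isolated hypersurface singularity this gives a trace formula for the generation time of $k^\stab$. For an ordinary point of multiplicity $d$ in $n$ variables, over any field, the generation time is exactly $\lfloor n(d-2)/2\rfloor$. The same value holds for Tu's equivariant and graded generators. For general weighted homogeneous singularities the generation time is not a function of the weights: it detects algebraic cycles on projective hypersurfaces.
\end{abstract}

\section{Introduction}

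\paragraph{Backgrounds and motivations.}
Let $k$ be a field and $B_M$ a coaugmented $\Z/2\Z$-graded curved coalgebra over $k$. Following Positselski~\cite{Pos}, Tu~\cite[Theorem 1.1]{Tu} constructed a quasi-equivalence
\[\Phi:\Tw(B_M)\longrightarrow\Tw(\Omega B_M),\]
and proved that $\Omega B_M$ is a compact generator when $B$ is conilpotent.

Now let $R=k[[x_1,\dots,x_n]]$, with maximal ideal $\m$, and let $0\ne W\in\m^2$. We say that $W$ has an \emph{isolated singularity} if $(W,\partial_1W,\dots,\partial_nW)$ is $\m$-primary. For the coalgebra dual to $(R,W)$, the cobar algebra corresponds to Dyckerhoff's generator $k^\stab$~\cite{Dyck}. This is how Tu obtains generators for equivariant and graded matrix factorizations~\cite[Theorems 1.2--1.4]{Tu}.

Our aim is a sharp quantitative form of these generation statements. The \emph{level} $\ell_K(X)$ is the least number of cones needed to build $X$ from $K$, where sums, shifts and summands are free. The supremum over all $X$ is the \emph{generation time} of $K$. We write $\ell(P)$ and $\tau(W)$ for these numbers when $K=k^\stab$ in the homotopy category $[\MF(R,W)]$. The closest earlier results are the following.
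\begin{description}
\item[---] Over an algebraically closed field of characteristic zero, Ballard, Favero and Katzarkov~\cite[Proposition 4.11]{BFK} proved $\tau(W)\le 2L-1$, where $L$ is the Loewy length of the Tjurina algebra. For a form of degree $d$ this reads $\tau(W)\le 2n(d-2)+1$.
\item[---] Bounds of this kind were extended to other rings in~\cite{DT,Liu,DM,Tak}. Improvements for special hypersurfaces appear in~\cite{DL}.
\item[---] In one variable all generation times are computed in~\cite{BFK}.
\end{description}

\paragraph{Filtered Koszul duality over $\Z/2\Z$.}
Let $k=F_0B\subset F_1B\subset\cdots$ be the coradical filtration of a conilpotent coalgebra. A cofree comodule $E=B\otimes V$ is filtered by $F_iE=F_iB\otimes V$. In Section~\ref{sec:koszul} we prove the following refinement of Tu's theorem.

\begin{theorem}\label{thm:kos}
Let $B_M$ be conilpotent, let $g:E\to E'$ be a closed morphism in $\Tw(B_M)$, and let $t\ge1$. Consider the conditions
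\begin{description}
\item[(a)] $\Phi(g)$ is homotopic to a composite of $t$ closed morphisms, each zero on cohomology;
\item[(b)] $g$ is homotopic to a morphism which vanishes on $F_{t-1}E$.
\end{description}
Then (a) implies (b). If $\gr B$ is Koszul, the two conditions are equivalent. In that case $\Phi(E)$ has level less than $t$ with respect to $\Omega B_M$ if and only if every closed morphism out of $E$ vanishing on $F_{t-1}E$ is null-homotopic.

Conversely, if $B=\gr B$, $M=0$, and (b) always implies (a) for $t=2$, then $B$ is Koszul.
\end{theorem}

\remark The model for this statement is the description of rational Lusternik--Schnirelmann category by word length, due to F\'elix and Halperin~\cite{FH}. Inequalities between levels and Loewy lengths are found in~\cite{ABIM}. A description of generation time by a filtration on $A_\infty$-modules is given in~\cite{KK}.

\paragraph{Applications to $\MF(R,W)$.}
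Serre duality equips each matrix factorization $P$ of an isolated singularity with a trace $\tr:H^*\End(P)\to k$. For an endomorphism $f$ of $P$, write $z^r+c_1(f)z^{r-1}+\dots+c_r(f)$ for the characteristic polynomial of its matrix. Section~\ref{sec:generator} proves the next theorem.

\begin{theorem}\label{thm:mf}
Let $W$ have an isolated singularity of multiplicity $d$. Let $s\le\infty$ be the supremum of the integers $j$ with $\m^j\Jac(W)\ne0$.
\begin{description}
\item[(1)] For $P\not\simeq0$, the level $\ell(P)$ is the largest $t$ such that $P$ has a closed endomorphism $f$ with entries in $\m^t$ and $\tr(f)\neq0$.
\item[(2)] The generation time $\tau(W)$ is the largest $t$ such that some matrix factorization has a closed endomorphism $f$ with $\tr(f)\ne0$ and $c_i(f)\in\m^{it}$ for all $i$.
\item[(3)] We have $\lfloor n(d-2)/2\rfloor\le\tau(W)\le s-\lceil n(d-2)/2\rceil$.
\item[(4)] If the leading form of $W$ defines a smooth projective hypersurface, then
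\[\tau(W)=\left\lfloor\frac{n(d-2)}{2}\right\rfloor .\]
\end{description}
\end{theorem}

\remark Part (1) is an analogue of the equality of category and Toomer invariant for Poincar\'e duality spaces~\cite{FHL}. When $W$ lies in its Jacobian ideal, the bound of~\cite{BFK} is $2s+1$, so (3) more than halves it. For forms, (4) is smaller than that bound by a factor of at least four.

\paragraph{Dependence on algebraic cycles.}
One would like to extend (4) to a numerical formula for all isolated singularities, or at least for the weighted homogeneous ones. In Section~\ref{sec:hoch} we show that there is no formula in terms of the weights or the topological type.

\begin{theorem}\label{thm:cycles}
Let $k=\C$ and let $n\ge4$ be even. Let $U(u,y_2,\dots,y_n)$ be a form of degree $d\ge3$ such that $X=\{U=0\}\subset\mathbb P^{n-1}$ and $X\cap\{u=0\}$ are smooth. For $a\ge2$ put
\[W=U(x^a,y_2,\dots,y_n),\qquad h=n(d-2)/2,\qquad T=a(h+1)-1.\]
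\begin{description}
\item[(1)] We have $\tau(W)\le T$. For a general choice of the hyperplane $u=0$, equality holds if and only if $X$ has a middle-dimensional algebraic cycle whose cohomology class has nonzero primitive part.
\item[(2)] If the coefficients of $U$ are algebraically independent over $\mathbb Q$, then $\tau(W)\le(a-1)d+h$.
\end{description}
\end{theorem}

\remark Take quartic surfaces and fix $a$. All the potentials $W$ then have the same weights and the same topological type. Yet $\tau(W)=5a-1$ if $X$ has Picard number at least two and $u$ is general, while $\tau(W)\le4a$ for very general $U$.

\paragraph{Applications to $\MF_G(R,W)$.}
Section~\ref{sec:orbifold} treats orbifolds. For $G$ abelian and $k=\C$, the object below is the sum of the generators in~\cite[Theorem 1.3]{Tu}.

\begin{theorem}\label{thm:orbi}
Let $W$ have an isolated singularity. Let $G$ be a finite group of order invertible in $k$, acting on the $k$-algebra $R$ and fixing $W$. Then $\bigoplus_{g\in G}g^*k^\stab$ generates $[\MF_G(R,W)]$ in time exactly $\tau(W)$.
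\end{theorem}

\paragraph{Applications to $\MF^{\gr}(S,W)$.}
Let $S=k[x_1,\dots,x_n]$ with its standard grading. In Section~\ref{sec:graded} we sharpen the generation statement of~\cite[Theorem 1.4]{Tu}.

\begin{theorem}\label{thm:graded}
Let $W\in S$ be a form of degree $d\ge2$ with an isolated singularity. Then $\bigoplus_{i=0}^{d-1}k^\stab(i)$ generates $[\MF^{\gr}(S,W)]$ in time exactly $\lfloor n(d-2)/2\rfloor$.
\end{theorem}

\section{Koszul duality and the coradical filtration}\label{sec:koszul}

Throughout the paper, closed morphisms are even or odd, and brackets are graded commutators. In this section $B_M$ is conilpotent.

\paragraph{Terminologies about levels.}
Let $K$ be an object of a triangulated category. Let $\langle K\rangle_0$ consist of the summands of finite sums of shifts of $K$. Let $\langle K\rangle_t$ consist of the summands of extensions of an object of $\langle K\rangle_0$ by one of $\langle K\rangle_{t-1}$. Then $\ell_K(X)=\inf\{t:X\in\langle K\rangle_t\}$. In the large category $[\Tw(\Omega B_M)]$ we allow infinite sums.

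A morphism is a \emph{ghost} if it induces zero on $\Hom^*(K,-)$. For $K=\Omega B_M$ this means that it is zero on cohomology. A map to $X$ from an object of $\langle K\rangle_0$ is an \emph{approximation} if it is surjective on $\Hom^*(K,-)$. Approximations exist in $[\Tw(\Omega B_M)]$, and also whenever $\Hom^*(K,X)$ is finite dimensional. We use the standard ghost lemma and its converse; see~\cite[Section 2]{BFK}.

\begin{lemma}\label{lem:ghost}
Let $t\geq1$. If $\ell_K(X)<t$, then every composite of $t$ ghosts with source $X$ vanishes. Suppose that approximations exist. Put $X_0=X$, and let $X_{i+1}$ be the cone of an approximation of $X_i$. Then the maps $X_i\to X_{i+1}$ are ghosts, and $\ell_K(X)<t$ if and only if $X_0\to X_t$ vanishes.
\end{lemma}

\paragraph{The cobar functor.}
A \emph{curved comodule} is a $B$-comodule $N$ with an odd comodule map $Q$ whose square is the action of $M$. The objects of $\Tw(B_M)$ are the cofree ones. Tu's formula defines $\Phi(N)=\Omega B_M\otimes N$ for every curved comodule, and $\Phi(k)=\Omega B_M$. This functor takes short exact sequences to exact triangles.

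Grade $\Phi(N)$ by the number of tensor factors in $\Omega B_M$, which we call the \emph{length}. With signs absorbed, its differential is
\[D=\delta+Q+d_M .\]
Here $\delta$ is the uncurved cobar differential and raises length by one, $Q$ preserves length, and $d_M$ applies $M$ to one factor and lowers length by one.

We write $\Psi$ for the homotopy inverse of $\Phi$~\cite[Theorem 2.5]{Tu}. Recall that $\gr B$ is \emph{Koszul} if the cohomology of its uncurved cobar complex in length $p$ is concentrated in weight $p$.

\begin{lemma}\label{lem:socle}
For $E\in\Tw(B_M)$, the map $F_0E\to\Phi(E)$, $v\mapsto1\otimes v$, is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Since $E$ is cofree, its $\delta$-cohomology is $F_0E$, in length zero. Suppose that $Dz\in F_0E$ and that the longest component $z_p$ of $z$ has length $p>0$. Then $\delta z_p=0$, so $z_p=\delta y$, and $z-Dy$ is shorter than $z$. By induction $z$ differs by a boundary from an element of length zero killed by $\delta$, that is, from an element of $F_0E$. Thus $\Phi(E)/F_0E$ is acyclic.
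\end{proof}

\paragraph{Minimal cofactorizations.}
Call $E$ \emph{minimal} if $Q$ vanishes on $F_0E$. A comodule map which kills $F_0$ sends $F_i$ into $F_{i-1}$ for every $i$, where $F_{-1}=0$.

Every $E=B\otimes V$ is homotopy equivalent to a minimal object. Indeed, let $Q_0$ be the differential on $V=F_0E$, and choose a special deformation retraction of $(V,Q_0)$ onto its cohomology. The perturbation $Q-1\otimes Q_0$ lowers the filtration, so the curved perturbation lemma~\cite[Lemma A.1]{Tu} applies. The transferred operator again lowers the filtration.

\begin{proposition}\label{prop:step}
Suppose that $\gr B$ is Koszul, that $M(F_1B)=0$, and that $E$ is minimal. Then $\Phi(E/F_{j-1}E)\to\Phi(E/F_jE)$ is zero on cohomology for every $j\ge0$.
\end{proposition}

\begin{proof}
Put $A_j=\gr B/(\gr B)_{<j}$. We first recall why the uncurved cobar cohomology $H^p(A_j)$ has weight $p+j$. This is clear for $j=0$. There is an exact sequence
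\[H^p(A_j)\to H^p(A_{j+1})\to H^{p+1}(k)\otimes(\gr B)_j .\]
By induction and Koszulity, the outer terms have weights $p+j$ and $p+j+1$. All cochains of length $p$ with values in $A_{j+1}$ have weight at least $p+j+1$, which proves the claim.

Let $N=E/F_{j-1}E$, with the quotient filtration. Let $\mathcal F_i\subset\Phi(N)$ be spanned by the tensors $[b_1|\cdots|b_p]\otimes v$ with
\[b_l\in F_{w_l}B^+,\qquad v\in F_{w_0}N,\qquad w_0+\dots+w_p-p\le i .\]
Each of $\delta$, $Q$, $d_M$ maps $\mathcal F_i$ to $\mathcal F_{i-1}$. For $Q$ this is minimality. For $d_M$ it holds because $M$ kills $F_1B$. The length $p$ part of $\mathcal F_i/\mathcal F_{i-1}$ is the space of cobar cochains of length $p$ and weight $p+i$ with values in $\gr N=A_j\otimes V$.

Let $z\in\mathcal F_i$ be a cycle with $i>j$. Let $\bar z_p$ be the longest nonzero component of its image in $\mathcal F_i/\mathcal F_{i-1}$. The length $p+1$ part of $Dz=0$ gives $\delta\bar z_p=0$. By the claim, $\bar z_p=\delta\bar y$ for some $y\in\mathcal F_{i+1}$ of length $p-1$. Replacing $z$ by $z-Dy$ lowers $p$. After finitely many steps $z$ lies in $\mathcal F_{i-1}$.

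Thus every cycle is homologous to one in $\mathcal F_j$. Since $w_l\ge1$ for $l\ge1$, this subspace lies in $\Omega B_M\otimes F_jN$, which maps to zero.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:kos}.}
Assume (a). Since $\Phi$ is a quasi-equivalence, $g\simeq g_t\cdots g_1$ with each $\Phi(g_i)$ a ghost. By Lemma~\ref{lem:socle}, the restriction of $g_i$ to $F_0$ is zero on cohomology, so it has a $k$-linear null-homotopy $h_i$. The morphism $g_i-[Q,1\otimes h_i]$ kills $F_0$ and hence lowers the filtration. The composite of these $t$ morphisms kills $F_{t-1}E$. This proves (b).

Now assume (b), with $\gr B$ Koszul. If $M(F_1B)\ne0$, then $1$ is a boundary in $\Omega B_M$. All twisted complexes are then acyclic, hence contractible by~\cite[Proposition 2.8]{Tu}, and there is nothing to prove. Otherwise we may take $E$ minimal, because comodule maps preserve the filtration. Up to homotopy $g$ factors through
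\[E\to E/F_0E\to\cdots\to E/F_{t-1}E,\]
and Proposition~\ref{prop:step} gives (a). The assertion about levels follows from Lemma~\ref{lem:ghost}.

Finally let $B=\gr B$ be non-Koszul and $M=0$. Take a minimal weight-graded cofree resolution $k\to I^0\to I^1\to\cdots$. Let $p+1$ be the first index for which $I^{p+1}$ has a homogeneous cogenerator $v$ of weight greater than $p+1$. Then $p\ge1$. Put $E=(I^0\to\cdots\to I^p)$, and let $g:E\to B\otimes v$ be the corresponding component of the next differential. It kills $F_1E$ for reasons of weight.

By minimality, $v$ is in the image of $I^p$. Let $N\subset E$ be obtained by replacing $I^p$ with the preimage of $kv$. The bounded complex $N$ has two nonzero cohomology comodules, both trivial, so $\Phi(N)$ has level at most one. If (a) held with $t=2$, then $\Phi(g|_N)$ would be null-homotopic. The unit $\id\to\Psi\Phi$ is natural on curved comodules and is a homotopy equivalence on $B\otimes v$. Hence $g|_N$ would be null-homotopic. But it is nonzero on cohomology.\qed

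\section{Generation time for $\MF(R,W)$}\label{sec:generator}

From now on $W$ has an isolated singularity, and matrix factorizations have finite rank.

\paragraph{The trace.}
Consider an operator $L=r+\partial$, where $r\in R$ and $\partial$ is a derivation of $R$, not necessarily $k$-linear. Choose a homogeneous basis of a matrix factorization $(P,Q)$, and let $\pi$ be the projection onto the even part. From $Q^2=W$ we get
\begin{equation}\label{eq:homotopy}
[Q,\lambda_L]=L(W),\qquad\text{where }\lambda_L=rQ\pi+\partial(Q).
\end{equation}
In particular all morphism spaces in $[\MF(R,W)]$ have finite length.

The next proposition is Auslander's duality in the form given by the Kapustin--Li formula~\cite{Mur,DyM}. We recall the argument because we need arbitrary homotopies and arbitrary characteristic. Signs will play no role.

\begin{proposition}\label{prop:trace}
There are functionals $\tr:H^*\End(P)\to k$ of parity $n$ with the following properties.
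\begin{description}
\item[(1)] We have $\tr(gg')=\pm\tr(g'g)$, and this pairing between $H^*\Hom(P',P)$ and $H^*\Hom(P,P')$ is perfect.
\item[(2)] For each system of parameters $w=(w_1,\dots,w_n)$ there is a functional $\Res_w:R/(w)\to k$, nonzero on the socle, such that
\[\tr(f)=\pm\Res_w\str(\lambda_n\cdots\lambda_1f)\]
whenever the $\lambda_i$ are odd endomorphisms with $[Q,\lambda_i]=w_i$.
\end{description}
\end{proposition}

\begin{proof}
Let $\mathbb E=H^n_\m(R)$ be the injective hull of $k$. Fix a $k$-linear map $\Res:\mathbb E\to k$ which is nonzero on the socle. Tensor the \v Cech extension
\[0\to R\to\textstyle\bigoplus_iR_{x_i}\to\cdots\to R_{x_1\cdots x_n}\to\mathbb E\to0\]
with $\mathcal H=\Hom_R(P,P')$. The middle terms become acyclic. The connecting maps therefore compose to an isomorphism $\kappa:H^*(\mathcal H\otimes\mathbb E)\to H^{*+n}(\mathcal H)$, natural up to sign. Put $\tr=\Res\circ\str\circ\kappa^{-1}$. The supertrace identifies $\mathcal H\otimes\mathbb E$ with $\Hom_R(\Hom_R(P',P),\mathbb E)$. So (1) follows from Matlis duality and cyclicity of the supertrace.

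Let $\Res_w$ be the restriction of $\Res$ along the standard embedding $R/(w)\subset\mathbb E$. Put $R_i=R/(w_1,\dots,w_i)$. Up to sign, the class of the \v Cech extension pulls back to the splice of the sequences
\[0\to R_{i-1}\xrightarrow{w_i}R_{i-1}\to R_i\to0 .\]
Over $R_{i-1}$ we have $[Q,\lambda_i\cdots\lambda_1f]=w_i\lambda_{i-1}\cdots\lambda_1f$. Hence the $i$th connecting map removes $\lambda_i$, and (2) follows.
\end{proof}

\paragraph{The level of an object.}
Let $C_M$ be the curved coalgebra dual to $(R,W)$. Its underlying coalgebra is Koszul. By~\cite[Lemma 2.3, Propositions 3.1 and 3.2]{Tu}, linear duality identifies $\Tw^b(C_M)^{\mathrm{op}}$ with $\MF(R,W)$, and takes a finite rank model of $\Psi(\Omega C_M)$ to $k^\stab$. A morphism kills $F_{t-1}$ exactly when its dual has entries in $\m^t$.

\begin{proposition}\label{prop:level}
Let $t\geq1$. Then $\ell(P)\ge t$ if and only if there is a closed morphism $P'\to P$ with entries in $\m^t$ which is not null-homotopic.
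\end{proposition}

\begin{proof}
Write $P=E^\vee$. If $\ell(P)<t$, then $\Phi(E)$ has level less than $t$, and Theorem~\ref{thm:kos} shows that all such morphisms are null-homotopic. If $\ell(P)\ge t$, apply Lemma~\ref{lem:ghost} in $[\Tw^b(C_M)]$. It gives a nonzero composite $E\to E'$ of $t$ ghosts, with $E'$ of finite rank. By Theorem~\ref{thm:kos} this composite is homotopic to a morphism killing $F_{t-1}E$.
\end{proof}

Given such a morphism $g$, Proposition~\ref{prop:trace} provides $g'$ with $\tr(gg')\ne0$, and $gg'$ still has entries in $\m^t$. Conversely, an endomorphism of nonzero trace is not null-homotopic. The residue formula shows that the possible values of $t$ are bounded. This proves Theorem~\ref{thm:mf}(1).

\paragraph{Coherent factorizations.}
A \emph{coherent factorization} is a finitely generated $\Z/2\Z$-graded $R$-module $N$ with an odd endomorphism of square $W$. Let $\mathcal D$ be their homotopy category modulo totalizations of short exact sequences. Since $R$ is regular, $[\MF(R,W)]\to\mathcal D$ is an equivalence, and
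\[\Hom^*_{\mathcal D}(P,N)=H^*\Hom_R(P,N)\]
for every matrix factorization $P$~\cite[Sections 3.5, 3.6 and 3.11]{Pos}. We transport levels and traces to $\mathcal D$.

If $N'\subset N$ is a subfactorization and $fN\subset N'$, then cyclicity of the trace gives
\begin{equation}\label{eq:shrink}
\tr(f|_N)=\pm\tr(f|_{N'}).
\end{equation}
The same holds whenever $N'$ is $f$-stable and contains $f^jN$ for some $j$. To see this, apply~\eqref{eq:shrink} along the chain $N'+f^iN$.

\begin{proposition}\label{prop:spectral}
Let $f$ be a closed endomorphism of $P$ with $\tr(f)\ne0$. If $c_i(f)\in\m^{it}$ for all $i$, then $\tau(W)\ge t$.
\end{proposition}

\begin{proof}
We may assume $t\ge1$. Let $r$ be the rank of $P$, and define subfactorizations
\[N=\sum_{j=0}^{r-1}\m^{(r-1-j)t}f^jP,\qquad N_b=\m^bN .\]
The Cayley--Hamilton theorem gives $fN\subset\m^tN$. Hence $fN_b\subset N_{b+t}$ and $f^{b+r-1}P\subset N_b$. By~\eqref{eq:shrink}, $f|_{N_b}$ has nonzero trace. It factors through the inclusion $N_{b+t}\to N_b$, so this inclusion is nonzero in $\mathcal D$.

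We claim that $N_{b+1}\to N_b$ is a ghost for large $b$. The argument adapts Levin's use of the Artin--Rees lemma~\cite{Lev}. Let $Z$ be the module of cycles in $\mathcal H=\Hom_R(k^\stab,N)$. We have $\m^b\mathcal H=\Hom_R(k^\stab,N_b)$, and for large $b$
\[Z\cap\m^{b+1}\mathcal H=\m\,(Z\cap\m^b\mathcal H).\]
On $k^\stab$ there are homotopies $\theta_i$ with $[Q,\theta_i]=x_i$; they are recalled below. For $z\in Z\cap\m^b\mathcal H$, the element $x_iz$ is, up to sign, the boundary of $z\theta_i\in\m^b\mathcal H$. This proves the claim. Lemma~\ref{lem:ghost} now gives $\ell(N_{b+t})\ge t$ for large $b$.
\end{proof}

A matrix with entries in $\m^t$ has $c_i\in\m^{it}$. Together with part (1), the proposition therefore proves Theorem~\ref{thm:mf}(2).

\paragraph{The lower bound.}\label{par:lower}
The lower bound in Theorem~\ref{thm:mf}(3) is trivial for $d=2$, so let $d\ge3$. Write $W=\sum x_ix_jW_{ij}$ with $W_{ij}\in\m^{d-2}$. Then $k^\stab=R\otimes\wedge(\theta_1,\dots,\theta_n)$, with
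\[Q=\sum_ix_i\theta_i^*+\sum_{i,j}x_jW_{ij}\theta_i ,\]
where $\theta_i^*$ denotes contraction. We have $[Q,\theta_i]=x_i$ and $[Q,\theta_i^*]=\sum_jx_jW_{ij}$. Thus the operators
\[\gamma_i=\theta_i^*-\sum_jW_{ij}\theta_j,\qquad f=\gamma_1\cdots\gamma_n\]
are closed. Modulo $\m$, the operator $\theta_n\cdots\theta_1f$ is, up to sign, the projection onto $\wedge^n$. Proposition~\ref{prop:trace}(2) with $w_i=x_i$ gives $\tr(f)\ne0$.

A term of $f$ which maps $\wedge^p$ to $\wedge^q$ contains exactly $(n+q-p)/2$ factors $W_{ij}$. In each monomial of a principal minor, the differences $q-p$ sum to zero. So $c_i(f)$ has order at least $in(d-2)/2$. Proposition~\ref{prop:spectral} yields $\tau(W)\ge\lfloor n(d-2)/2\rfloor$.

\remark Multiplication by functions does not detect this bound. Let $W$ be a complex form whose coefficients are algebraically independent over $\mathbb Q$. Applying~\eqref{eq:homotopy} to derivations of $\C$ shows that $\m^d$ annihilates the whole category, however large $n$ is.

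\paragraph{The upper bound.}
Give the variables positive integer weights. Let $R_{\ge b}$ be the ideal of series of weighted order at least $b$.

\begin{proposition}\label{prop:upper}
Suppose that $W\in R_{\ge e}$. For $1\le i\le n$, let $L_i=r_i+\partial^{(i)}$ be an operator as in~\eqref{eq:homotopy}, both of whose terms map $R_{\ge b}$ into $R_{\ge b+m_i}$ for all $b$. Suppose that the elements $w_i=L_i(W)$ form a system of parameters with $R_{>\sigma}\subset(w)$. If a closed endomorphism $f$ has entries in $R_{\ge t}$ and $\tr(f)\ne0$, then
\[t\le\sigma-\frac{ne}{2}-\sum_im_i .\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:syz} of the appendix, we may replace $(P,f)$ by a pair with the same trace up to sign, having a basis with weights $b_j\in\frac12\Z$ such that
\[Q_{lj}\in R_{\ge e/2+b_j-b_l},\qquad f_{lj}\in R_{\ge t+b_j-b_l}.\]
In this basis, the homotopy $\lambda_i=\lambda_{L_i}$ has $(l,j)$ entry of order at least $e/2+m_i+b_j-b_l$. The weights $b_j$ cancel in the diagonal entries of a product. So $\str(\lambda_n\cdots\lambda_1f)$ has order at least $t+ne/2+\sum m_i$. By Proposition~\ref{prop:trace}(2) it does not lie in $(w)$.
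\end{proof}

Take all weights equal to one and $e=d$. If $s$ is finite, take $L_i=\partial_i$, $m_i=-1$ and $\sigma=s$. By Theorem~\ref{thm:mf}(1), we get $\tau(W)\le s-n(d-2)/2$. This completes part (3).

For part (4), let $\overline W$ be the leading form. By smoothness, the ideal generated by $\overline W$ and its partial derivatives contains a homogeneous system of parameters. Write its members as $L_i(\overline W)$, of degree $d+m_i$, with $L_i$ homogeneous of degree $m_i$. The quotient by them has top degree $\sigma=\sum(d+m_i-1)$. By Nakayama's lemma, $\m^{\sigma+1}\subset(L_1W,\dots,L_nW)$. Proposition~\ref{prop:upper} gives
\[\tau(W)\le\sum_i(d+m_i-1)-\frac{nd}2-\sum_im_i=\frac{n(d-2)}2 .\]
This matches the lower bound and finishes the proof of Theorem~\ref{thm:mf}.\qed

\section{Hochschild invariants and algebraic cycles}\label{sec:hoch}

\paragraph{The diagonal.}
A common way to bound generation time is to resolve the diagonal. Proposition~\ref{prop:level} also computes the exact cost of doing so. For a complex form the answer is $n(d-2)$, about twice the generation time.

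\begin{proposition}
Suppose that $s$ is finite. The diagonal matrix factorization $\Delta$ of $W(x)-W(x')$ has level exactly $s$.
\end{proposition}

\begin{proof}
The Koszul factorization $\Delta$ resolves the diagonal module $R$~\cite{Dyck}. So $H^*\End(\Delta)$ is the cohomology of $\Hom(\Delta,R)$, which is the Koszul complex of the regular sequence $\partial_1W,\dots,\partial_nW$. This cohomology is $\Jac(W)$, with the identity corresponding to $1$. Thus $\m^s$ acts nontrivially on $\Delta$. An endomorphism whose entries have order greater than $s$ has class in $\m^{s+1}\Jac(W)=0$. Apply Proposition~\ref{prop:level} and Theorem~\ref{thm:mf}(1).
\end{proof}

\paragraph{Chern characters.}
For the rest of this section $k=\C$ and $n$ is even. Let $W$ be weighted homogeneous of degree $e$. Let $T$ be $ne/2$ minus the sum of the weights. The socle of $\Jac(W)$ then has degree $2T$.

Call a factorization \emph{graded} if it is the completion of a $\frac12\Z$-graded one in which $Q$ has degree $e/2$. Separating degrees modulo $\Z$ writes it as a sum of two factorizations which are graded in the usual sense, up to shifts of degrees. Up to sign, the Chern character~\cite{PV} of a graded matrix factorization is
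\[\ch(P)=\str(\partial_nQ\cdots\partial_1Q)\in\Jac(W)_T .\]
If $p$ is a weighted homogeneous polynomial of degree $T$, Proposition~\ref{prop:trace}(2) shows that $\tr(p\cdot\id_P)\ne0$ if and only if $p\ch(P)\ne0$.

\begin{lemma}\label{lem:border}
Let $p$ be as above. Let $f$ be a closed even endomorphism of an arbitrary matrix factorization $P$. Suppose that $\tr(f)\ne0$ and that $f\equiv pg_0$ modulo $R_{>T}$, where $g_0$ is a constant matrix. Then $p\ch(P')\ne0$ for some graded matrix factorization $P'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:syz} with $t=T$. We tacitly complete associated graded modules. On $P_n$, the expression $\str(\partial_nQ\cdots\partial_1Q\,f_n)$ has order at least $2T$. Its class in $\Jac(W)$ therefore depends only on $\gr Q$ and $\gr f_n$. Hence $\tr(\gr f_n)\ne0$. The associated graded exact sequences then show that $\bar f=\gr f$ has nonzero trace on $N_0=\gr P$.

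Let $\epsilon_1,\dots,\epsilon_r$ be the eigenvalues of $g_0$, with multiplicities. The closed endomorphism $\prod_i(f-\epsilon_ip)$ has entries in $R_{>rT}$. It thus raises the filtration~\eqref{eq:filt} by more than $rT$, so $\prod_i(\bar f-\epsilon_ip)=0$.

Put $N_i=(\bar f-\epsilon_ip)N_{i-1}$. These are graded coherent factorizations, and $N_r=0$. Suppose that $p$ has trace zero on each of them. Applying~\eqref{eq:shrink} to $\bar f-\epsilon_ip$ gives $\tr(\bar f|_{N_{i-1}})=\pm\tr(\bar f|_{N_i})$ for all $i$, a contradiction. So $p$ has nonzero trace on some $N_i$. Replace $N_i$ by a graded matrix factorization, as in the last remark of the appendix.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cycles}.}
Put $R'=\C[[u,y]]\subset R=\C[[x,y]]$, where $u=x^a$. The two smoothness assumptions imply that $W$ has an isolated singularity. Give $x$ weight $1$ and each $y_i$ weight $a$. Then $e=ad$, and
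\[nad/2-1-(n-1)a=a(h+1)-1=T,\qquad x^T=x^{a-1}u^h .\]
Since $\m^t\subset R_{\ge t}$, Proposition~\ref{prop:upper}, with the partial derivatives and $\sigma=2T$, gives $\tau(W)\le T$. We claim that
\begin{equation}\label{eq:criterion}
\tau(W)=T\iff u^h\ch(P)\ne0\ \text{ for some graded }P\in\MF(R',U).
\end{equation}

Suppose that $u^h\ch(P)\ne0$. Then $u^h$ is nonzero in $H^*\End(P)$. The ring $R$ is free over $R'$ on $1,x,\dots,x^{a-1}$, so $x^T$ is nonzero in $H^*\End(R\otimes_{R'}P)$. Proposition~\ref{prop:level} gives $\tau(W)\ge T$.

Conversely, suppose that $\tau(W)=T$. There is an endomorphism with entries in $\m^T$ and nonzero trace. Since $a\ge2$, we have $\m^T\subset\C x^T+R_{>T}$. By Lemma~\ref{lem:border}, $x^T$ is not null-homotopic on some $N\in\MF(R,W)$. Let $N'$ be $N$ regarded as an object of $\MF(R',U)$. The map
\[N\to R\otimes_{R'}N',\qquad v\mapsto\sum_{i=0}^{a-1}x^i\otimes x^{a-1-i}v,\]
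is closed and $R$-linear. Its composite with the multiplication map to $N$ is $ax^{a-1}$. Therefore $u^h$ is not null-homotopic on $N'$. By duality, $\tr(u^hg)\ne0$ for some closed even endomorphism $g$ of $N'$. Lemma~\ref{lem:border}, applied to $U$ with its standard grading and to $p=u^h$, completes the proof of~\eqref{eq:criterion}.

The pairing on $\Jac(U)_h$ is perfect, and the $h$th powers of linear forms span this space. So for general $u$, the right side of~\eqref{eq:criterion} holds exactly when some graded $P$ has $\ch(P)\ne0$.

We now use the known comparison of Chern characters; see~\cite[Section 6.1]{BFK2} and~\cite[Theorem 3.6]{FK}. Under Griffiths' isomorphism
\[\Jac(U)_h\cong H^{n/2-1,n/2-1}_{\mathrm{prim}}(X),\]
the class $\ch(P)$ is a nonzero constant times the primitive part of $\ch_{n/2-1}$ of the cokernel sheaf of $P$. These sheaves and the $\mathcal O_X(i)$ generate $K_0(X)$, as one sees by taking syzygies. Their Chern characters therefore span the rational algebraic classes. This proves part (1).

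For part (2), give every variable weight one, so that $e=d$. By algebraic independence, there are derivations of $\C$ which, acting on coefficients, send $W$ to $x^{ad},y_2^d,\dots,y_n^d$ respectively. They have $m_i=0$, and we may take $\sigma=ad-1+(n-1)(d-1)$. Proposition~\ref{prop:upper} gives $\tau(W)\le\sigma-nd/2=(a-1)d+h$.\qed

\section{Equivariant matrix factorizations}\label{sec:orbifold}

\paragraph{Proof of Theorem~\ref{thm:orbi}.}
We use the averaging argument of~\cite[Section 2]{BFK}. Let $\mathrm{For}$ be the forgetful functor, let $\mathrm{Ind}(P)=\bigoplus_gg^*P$, and put $K=\mathrm{Ind}(k^\stab)$. Each $g^*k^\stab$ resolves $k$, so $\mathrm{For}(K)$ is a sum of copies of $k^\stab$ in the homotopy category. Hence $\ell(\mathrm{For}\,P)\le\ell_K(P)$ for every equivariant $P$.

Since $|G|$ is invertible, $P$ is a summand of $\mathrm{Ind}\,\mathrm{For}\,P$. This gives the reverse inequality, so the two levels agree. Finally, every non-equivariant $P'$ is a summand of $\mathrm{For}\,\mathrm{Ind}\,P'$. The two suprema are therefore equal.\qed

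\section{Graded matrix factorizations}\label{sec:graded}

\paragraph{Completion preserves levels.}
Put $K=\bigoplus_{i=0}^{d-1}k^\stab(i)$, and let $\widehat P$ be the completion of a graded matrix factorization $P$. The cohomology of $\Hom_S(P,P')$ has finite length, and $(d)\cong[2]$. Hence
\[\Hom^*(\widehat P,\widehat P')=\bigoplus_{i=0}^{d-1}\bigoplus_{j\in\Z}\Hom_{[\MF^{\gr}(S,W)]}(P(i)[j],P').\]
So completion is faithful, and it takes $K$-approximations to $k^\stab$-approximations. It thus preserves the towers of Lemma~\ref{lem:ghost}, and $\ell_K(P)=\ell(\widehat P)$.

\paragraph{Proof of Theorem~\ref{thm:graded}.}
The upper bound now follows from Theorem~\ref{thm:mf}(4). For the lower bound, choose the $W_{ij}$ of paragraph~\ref{par:lower} homogeneous. Then $f$ is homogeneous, and the factorizations $N_b$ in the proof of Proposition~\ref{prop:spectral} are graded. By the last remark of the appendix, each is isomorphic in $\mathcal D$ to the completion of a graded matrix factorization. For large $b$ its level is at least $\lfloor n(d-2)/2\rfloor$.\qed

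\appendix
\section{Filtered syzygies of matrix factorizations}

\paragraph{Good filtrations.}
Fix positive integer weights for the variables, with $W\in R_{\ge e}$, and fix an integer $t\ge0$. A filtration of a finitely generated $\Z/2\Z$-graded module $N$, indexed by $b\in\frac12\Z$, is \emph{good} if
\[N_{\ge b}=\sum_jR_{\ge b-b_j}v_j\]
for finitely many generators $v_j$ of pure parity and weights $b_j\in\frac12\Z$. We call $N$ \emph{filtered free} if the $v_j$ can be chosen to form a basis.

The induced filtration on a submodule $N'$ is again good. Indeed, $\gr N'\subset\gr N$ is finitely generated over $\gr R=k[x_1,\dots,x_n]$. Lifts of its homogeneous generators define the filtration, by successive approximation in the complete ring $R$. The same argument shows that $N$ is filtered free if $\gr N$ is free.

\paragraph{The syzygy lemma.}
An \emph{admissible pair} is a matrix factorization with a good filtration and a closed endomorphism $f$, such that $Q$ raises the filtration by at least $e/2$ and $f$ raises it by at least $t$.

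If a closed endomorphism $f$ of $P$ has entries in $R_{\ge t}$, then $(P,f)$ is admissible for the filtration
\begin{equation}\label{eq:filt}
P_{\ge b}=R_{\ge b}P+Q(R_{\ge b-e/2}P).
\end{equation}
This follows from $Q^2=W$ and $fQ=\pm Qf$.

\begin{lemma}\label{lem:syz}
Let $(P_0,f_0)$ be admissible. There are admissible pairs $(P_i,f_i)$ for $1\le i\le n$, and exact sequences of admissible pairs
\[0\to P_{i+1}\to G_i\to P_i\to0\qquad(0\le i<n),\]
with the following properties. The sequences remain exact after applying $\gr$, both $G_i$ and $\gr G_i$ are contractible, and $P_n$ is filtered free. Moreover $\tr(f_n)=\pm\tr(f_0)$.
\end{lemma}

\begin{proof}
Given $(P_i,f_i)$, choose a filtered free module $V$ and an even map $\rho:V\to P_i$ which maps each filtration step onto the corresponding step. Lift $f_i$, one basis vector at a time, to an endomorphism $g$ of $V$ of the same parity which raises the filtration by at least $t$.

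Let $\overline V$ be a copy of $V$ with the opposite parity and with weights increased by $e/2$. On $G_i=V\oplus\overline V$ put
\[Qv=\bar v,\qquad Q\bar v=Wv,\qquad fv=gv,\qquad f\bar v=(-1)^{|f_i|}\,\overline{gv}.\]
This is an admissible pair. The operator $\bar v\mapsto v$, $v\mapsto0$ contracts both $G_i$ and $\gr G_i$. The map
\[G_i\to P_i,\qquad v\mapsto\rho v,\quad\bar v\mapsto Q\rho v,\]
commutes with $Q$ and $f$, and is surjective on each filtration step. Let $P_{i+1}$ be its kernel, with the induced filtration and endomorphism. It is a free $R$-module because $P_i$ is free. So it is an admissible pair, and the associated graded sequence is exact.

Thus $\gr P_n$ is an $n$th syzygy of $\gr P_0$ over a polynomial ring in $n$ variables. It is free by Hilbert's syzygy theorem, so $P_n$ is filtered free.

Finally, each connecting morphism $P_i\to P_{i+1}[1]$ is an isomorphism in the homotopy category, and it intertwines $f_i$ and $f_{i+1}$ up to sign. Cyclicity of the trace gives the last assertion.
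\end{proof}

\remark The same construction applies to a graded coherent factorization, using graded free covers over the polynomial ring. After $n$ steps it produces a graded matrix factorization whose completion is isomorphic in $\mathcal D$ to a shift of the original object.

\begin{thebibliography}{99}
\bibitem{ABIM} L. Avramov, R.-O. Buchweitz, S. Iyengar, C. Miller, \emph{Homology of perfect complexes}, Adv. Math. 223 (2010).
\bibitem{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. 189 (2012); arXiv:1012.0864.
\bibitem{BFK2} M. Ballard, D. Favero, L. Katzarkov, \emph{A category of kernels for equivariant factorizations and its implications for Hodge theory}, Publ. Math. IH\'ES 120 (2014).
\bibitem{DT} H. Dao, R. Takahashi, \emph{Upper bounds for dimensions of singularity categories}, arXiv:1203.1683.
\bibitem{DM} S. Dey, Y. Mifune, \emph{Upper bounds for dimensions of singularity categories and their annihilators}, arXiv:2408.12206.
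\bibitem{DL} A. Dugas, G. Leuschke, \emph{Some extensions of theorems of Kn\"orrer and Herzog--Popescu}, arXiv:1709.01916.
\bibitem{Dyck} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).
\bibitem{DyM} T. Dyckerhoff, D. Murfet, \emph{The Kapustin--Li formula revisited}, Adv. Math. 231 (2012).
\bibitem{FK} D. Favero, T. Kelly, \emph{The Chern character of a coherent sheaf on a smooth projective hypersurface}, arXiv:2609.12759.
\bibitem{FH} Y. F\'elix, S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. 273 (1982).
\bibitem{FHL} Y. F\'elix, S. Halperin, J.-M. Lemaire, \emph{The rational LS category of products and of Poincar\'e duality complexes}, Topology 37 (1998).
\bibitem{KK} L. Katzarkov, G. Kerr, \emph{Orlov spectra as a filtered cohomology theory}, arXiv:1210.1694.
\bibitem{Lev} G. Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra 37 (1975).
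\bibitem{Liu} J. Liu, \emph{Annihilators and dimensions of the singularity category}, arXiv:2202.09584.
\bibitem{Mur} D. Murfet, \emph{Residues and duality for singularity categories of isolated Gorenstein singularities}, Compos. Math. 149 (2013).
\bibitem{PV} A. Polishchuk, A. Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012).
\bibitem{Pos} L. Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. 212 (2011).
\bibitem{Tak} R. Takahashi, \emph{Uniformly dominant local rings and Orlov spectra of singularity categories}, arXiv:2412.00669.
\bibitem{Tu} J. Tu, \emph{Matrix factorizations via Koszul duality}, Compos. Math. 150 (2014). Statement numbers refer to the arXiv version.
\end{thebibliography}

\end{document}
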